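\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{{\bf Pr}}
\newcommand{\ex}{{\bf E}}

\title{A simple lower bound instance for k-means++ on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The k-means++ seeding algorithm draws $k$ centers from a dataset one at a time, favoring points that are far from the centers drawn so far. Its expected approximation ratio is $O(\log k)$~\cite{av}. Brunsch and R\"oglin~\cite{br} showed that, in high dimension, a logarithmic loss can occur with overwhelming probability. Bhattacharya, Jaiswal and Ailon~\cite{bja} proved that this already happens in the plane. We give a short, self-contained proof of their theorem in a stronger form. For every fixed $\delta\in(0,\frac1{33})$ and all large $k$, we construct a \emph{one dimensional} dataset on which the algorithm achieves a $(\delta\log k)$-approximation with probability at most $2^{-k}+\exp(-k^{1-33\delta})$. The only probabilistic tool is Markov's inequality.
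\end{abstract}

\section{Introduction}

We study the following clustering problem. As in \cite{bja}, several input points may share a location.
\begin{quote}
{\bf (k-means problem)}: For finite multisets $Y,C\subset\mathbb{R}^d$, the \emph{potential} of $Y$ with respect to the centers $C$ is $\Phi_C(Y)=\sum_{y\in Y}\min_{c\in C}\|y-c\|^2$. Given a dataset $X$ and an integer $k$, choose $k$ centers that minimize $\Phi_C(X)$.
\end{quote}
We write $\Phi^*$ for the minimum, and call $C$ an \emph{$r$-approximation} if $\Phi_C(X)\le r\Phi^*$. In practice the problem is usually handled by Lloyd's local search, whose outcome depends on the centers it starts from. The standard way to choose them is due to Arthur and Vassilvitskii~\cite{av}.
\begin{quote}
{\bf (k-means++ seeding)}: Let $C$ consist of one uniformly random point of $X$. Then, $k-1$ times, add to $C$ a random point of $X$, where $x$ is drawn with probability $\Phi_C(\{x\})/\Phi_C(X)$.
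\end{quote}
A guarantee on the expected potential leaves open whether the best of polynomially many runs does much better. This paper gives a simple reason why it need not, even on the line.

\subsection{Related work}
Arthur and Vassilvitskii~\cite{av} proved that the worst-case expected ratio is $\Theta(\log k)$. The constant in the upper bound was lowered by Makarychev, Reddy and Shan~\cite{mrs} and by Kaplan and Naori~\cite{kn}, and Reddy~\cite{reddy} determined the worst-case expected ratio exactly.

Brunsch and R\"oglin~\cite{br} gave high dimensional instances on which a ratio of $(2/3-\epsilon)\log k$ is achieved only with exponentially small probability. Jaiswal, Jain and Yadav~\cite{jjy} studied a planar instance with geometrically decreasing cluster sizes. The closest work to ours is that of Bhattacharya, Jaiswal and Ailon~\cite{bja}. For each fixed $\delta\in(0,\frac1{120})$, they gave planar instances on which a $(\delta\log k)$-approximation has probability at most
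\begin{equation}\label{eqn:bja}
2^{-k}+\exp\bigl(-(k-1)^{1-120\delta-o(1)}\bigr).
\end{equation}
We know of no earlier simplification of their proof, and of no earlier such bound on the line.

\subsection{Main results}
We prove the following theorem. The logarithm may be taken to base $e$ or to base $2$.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $\delta\in(0,\frac1{33})$. For every integer $k\ge(4e)^{1/\delta}$ there is an instance on the real line on which k-means++ outputs a $(\delta\log k)$-approximation with probability at most
\[
2^{-k}+\exp\bigl(-k^{1-33\delta}\bigr).
\]
\end{theorem}

The proof is unchanged if the line is regarded as the $x$-axis of the plane. Since $k^{1-33\delta}\ge(k-1)^{1-120\delta}$, the theorem therefore contains the bound~(\ref{eqn:bja}) for all $\delta\in(0,\frac1{120})$. We have not tried to optimize the constant $33$.

\subsection{Our techniques}
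In \cite{bja}, each of $k-1$ clusters is a vertical column of $2k+1$ locations, so that a cluster keeps attracting centers after it has received one. The authors identify the optimal clustering and reduce the analysis to the Markov chain of \cite{br}. They then truncate the waiting times of this chain, estimate their means through a system of asymptotic inequalities, and apply Hoeffding's bound. Two observations let us avoid these steps.
\begin{itemize}
\item {\bf Observation 1}: Suppose that there is a center at the origin and that the other points sit at geometrically spaced \emph{sites}. Then, up to a factor of two, each site keeps its potential until it receives a center itself. We can thus prescribe these potentials freely. We use $k-1$ expensive sites and $2k$ cheap ones, and each center spent on a cheap site leaves one expensive site without a center.

\item {\bf Observation 2}: An explicit decreasing function of the number of expensive sites without a center at most doubles in expectation in each iteration. Markov's inequality then gives the entire tail bound.
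\end{itemize}

Several ingredients come from earlier work. The massive point at the origin, and geometric spacing balanced by geometric multiplicities, are taken from \cite{bja} (see also \cite{jjy}). Counting the clusters that have a center follows \cite{br,bja}. Playing $k-1$ isolated points against one large cluster that absorbs centers is the pattern of the lower bounds on the expected ratio in \cite{kn,reddy}. Observation~2 is an application of the standard exponential moment method. What we add is a realization of the absorbing cluster on the line, and the resulting short analysis.

\section{The Bad Instance}

The instance depends on integers $k\ge2$ and $b\ge1$; we choose $b$ at the very end. For $1\le i\le 3k-1$, \emph{site} $i$ is the location $x_i=4^{-i}$, and its \emph{price} is
\[
w_i=\begin{cases}
k & \text{if } 1\le i\le k-1 \quad\text{(the $k-1$ \emph{expensive} sites)},\\
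4b & \text{if } k\le i\le 3k-1 \quad\text{(the $2k$ \emph{cheap} sites)}.
\end{cases}
\]
The dataset $X$ has a group $G_i$ of $16^i w_i$ points at each site $i$, and $2^k\sum_i|G_i|$ further points at the origin (see Figure~\ref{fig:instance}). Note that $|G_i|\,x_i^2=w_i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\draw (0,0) -- (11.3,0);
\fill (0,0) circle (6pt);
\node[below=6pt] at (0,0) {$0$};
\foreach \p in {1.3,1.8,2.4,3.2,4.2} {\draw[fill=white] (\p,0) circle (2.5pt);}
\foreach \p in {5.5,7.0,8.8,11.0} {\fill (\p,0) circle (2.5pt);}
\node[below=6pt] at (1.3,0) {$x_{3k-1}$};
\node[below=6pt] at (2.8,0) {$\cdots$};
\node[below=6pt] at (4.2,0) {$x_k$};
\node[below=6pt] at (5.5,0) {$x_{k-1}$};
\node[below=6pt] at (7.0,0) {$\cdots$};
\node[below=6pt] at (8.8,0) {$x_2$};
\node[below=6pt] at (11.0,0) {$x_1$};
\node[above=6pt] at (2.75,0) {$2k$ sites of price $4b$};
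\node[above=6pt] at (8.25,0) {$k-1$ sites of price $k$};
\end{tikzpicture}
\caption{A schematic view of the instance.}
\label{fig:instance}
\end{figure}

\subsection{Potential of a site}
A site is \emph{covered} if it holds a center, and \emph{uncovered} otherwise. The points at a covered site have potential zero. The next lemma contains all the geometry that we need.

\begin{lemma}\label{lemma:site}
Let $C\subseteq X$ contain the origin. If site $i$ is uncovered, then $w_i/2\le\Phi_C(G_i)\le w_i$.
\end{lemma}
\begin{proof}
The origin is at distance $x_i$ from site $i$, and every other site is at distance at least $\frac34x_i$ from it. Hence $\Phi_C(G_i)$ lies between $\frac9{16}|G_i|\,x_i^2=\frac{9}{16}w_i$ and $|G_i|\,x_i^2=w_i$.
\end{proof}

\subsection{Potential of the optimal solution}
An upper bound on $\Phi^*$ suffices. Place $k$ centers at the origin and the expensive sites. Only the cheap sites are left uncovered, so Lemma~\ref{lemma:site} gives
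\begin{equation}\label{eqn:opt}
\Phi^*\le 2k\cdot4b=8bk.
\end{equation}

\section{Analysis of k-means++ on the instance}

Let $\xi$ be the event that the first center is at the origin. This center is uniform in $X$, so
\begin{equation}\label{eqn:first}
\pr[\neg\xi]=\frac1{2^k+1}\le2^{-k}.
\end{equation}
Until the proof of the main theorem, we condition on $\xi$. For $0\le t\le k-1$, let $C_t$ be the set of the first $t+1$ centers, and let $U_t$ be the number of expensive sites that $C_t$ leaves uncovered. Thus $U_0=k-1$, and each iteration either lowers $U_t$ by one or leaves it unchanged. In particular, $U_t\ge1$ for $t\le k-2$.

We first show that a good solution must cover almost all expensive sites, and that covering them gets harder as fewer remain.

\begin{lemma}\label{lemma:approx}
If the output $C_{k-1}$ is an $r$-approximation, then $U_{k-1}\le16br$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:site} and (\ref{eqn:opt}), we have $U_{k-1}\cdot k/2\le\Phi_{C_{k-1}}(X)\le r\cdot 8bk$.
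\end{proof}

\begin{lemma}\label{lemma:step}
For $0\le t\le k-2$, we have $\displaystyle\pr[U_{t+1}=U_t-1\mid C_t]\le\frac{U_t}{U_t+2b}$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the total potentials of the expensive and of the cheap sites with respect to $C_t$. The probability in question is $A/(A+B)$. Lemma~\ref{lemma:site} gives $A\le kU_t$. At least $k$ of the $2k$ cheap sites are uncovered, so it also gives $B\ge k\cdot2b$.
\end{proof}

\subsection{Analysis of the number of uncovered sites}
Informally, Lemma~\ref{lemma:step} says that passing from $u$ uncovered expensive sites to $u-1$ wastes at least $2b/u$ centers on average. The harmonic sum of these losses is the source of the logarithm. The next lemma gives the corresponding tail bound.

\begin{lemma}\label{lemma:tail}
For every integer $m\ge0$, we have $\pr[U_{k-1}\le m]\le2^{2m+b}\,(b/k)^b$.
\end{lemma}
\begin{proof}
Consider the positive decreasing function
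\[
f(u)=2^{-u}\binom{u+b}{b}^{-1},\qquad u=0,1,2,\ldots
\]
For $u\ge1$ we have $f(u-1)/f(u)=2(u+b)/u$, that is,
\[
f(u-1)-f(u)=\frac{u+2b}{u}\,f(u).
\]
So, by Lemma~\ref{lemma:step}, for $0\le t\le k-2$,
\[
\ex[f(U_{t+1})\mid C_t]\;\le\; f(U_t)+\frac{U_t}{U_t+2b}\cdot\frac{U_t+2b}{U_t}\,f(U_t)\;=\;2f(U_t).
\]
Taking expectations and iterating from $U_0=k-1$, we obtain
\[
\ex[f(U_{k-1})]\le2^{k-1}f(k-1)=\frac{b!}{k(k+1)\cdots(k+b-1)}\le\Bigl(\frac bk\Bigr)^b.
\]
Since $f$ is decreasing, Markov's inequality yields
\[
\pr[U_{k-1}\le m]\le\frac{\ex[f(U_{k-1})]}{f(m)}\le2^m\binom{m+b}{b}\Bigl(\frac bk\Bigr)^b\le2^{2m+b}\Bigl(\frac bk\Bigr)^b.\qedhere
\]
\end{proof}

It remains to choose $b$.

\begin{proof}[Proof of the main theorem]
Let $r=\delta\log k$ and $b=\lceil k^{1-33\delta}\rceil$. Then $2^r\le k^\delta$ and $b\le2k^{1-33\delta}$. Apply Lemma~\ref{lemma:approx}, and then Lemma~\ref{lemma:tail} with $m=\lfloor16br\rfloor$. Given $\xi$, the probability of an $r$-approximation is at most
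\[
\Bigl(2^{32r+1}\cdot\frac bk\Bigr)^b\le\bigl(4k^{-\delta}\bigr)^b\le e^{-b}\le\exp\bigl(-k^{1-33\delta}\bigr),
\]
where the second inequality uses $k^\delta\ge4e$. By (\ref{eqn:first}), removing the conditioning adds at most $2^{-k}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{av}
D.~Arthur and S.~Vassilvitskii.
\newblock k-means++: the advantages of careful seeding.
\newblock In {\em Proceedings of the 18th Annual ACM-SIAM Symposium on Discrete Algorithms}, pages 1027--1035, 2007.

\bibitem{bja}
A.~Bhattacharya, R.~Jaiswal, and N.~Ailon.
\newblock A tight lower bound instance for k-means++ in constant dimension.
\newblock arXiv:1401.2912, 2014.
\newblock Journal version: Tight lower bound instances for k-means++ in two dimensions, {\em Theoretical Computer Science}, 634:55--66, 2016.

\bibitem{br}
T.~Brunsch and H.~R\"oglin.
\newblock A bad instance for k-means++.
\newblock {\em Theoretical Computer Science}, 505:19--26, 2013.

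\bibitem{jjy}
R.~Jaiswal, P.~Jain, and S.~Yadav.
\newblock A bad 2-dimensional instance for k-means++.
\newblock arXiv:1306.4207, 2013.

\bibitem{kn}
H.~Kaplan and D.~Naori.
\newblock Tight bounds for $k$-median++ and improved bounds for $k$-means++.
\newblock arXiv:2611.18544, 2026.

\bibitem{mrs}
K.~Makarychev, A.~Reddy, and L.~Shan.
\newblock Improved guarantees for k-means++ and k-means++ parallel.
\newblock In {\em Advances in Neural Information Processing Systems 33}, 2020.

\bibitem{reddy}
A.~Reddy.
\newblock The exact approximation ratio of $k$-means++.
\newblock arXiv:2611.14573, 2026.

\end{thebibliography}
\end{document}
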